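# Lie $n$-algebras of BPS charges by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sati and Schreiber showed that the Noether currents of a $(p+1)$-dimensional Wess–Zumino–Witten term form a Lie $(p+1)$-algebra. This algebra has two equivalent models, and it refines the central extension of the symmetry algebra by the brane charges $H^p_{\rm dR}(X)$. Their proof relies on theorems of Rogers and of Fiorenza–Rogers–Schreiber, one of which takes a long computation. We prove the whole statement, including those theorems, from one conjugation formula of Cartan calculus. The equivalence of the two models becomes the substitution $\theta+\beta=e^{-\iota}(\theta-\alpha)$, which is checked in one line. The proof applies without change to supermanifolds.

## 1. The theorem

Let $X$ be a smooth manifold or supermanifold with de Rham complex $\Omega$. Let $\omega$ be a closed $(p+2)$-form of even parity, $p\ge0$. It may be degenerate. Put
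$$\omega(v_1,\dots,v_k)=(-1)^{k(k-1)/2}\,\iota_{v_1}\cdots\iota_{v_k}\omega .$$
On a manifold this is the usual insertion into the first $k$ slots.

A vector field $v$ is *Hamiltonian* if $\iota_v\omega$ is exact. Such fields preserve $\omega$. They form a Lie algebra $\mathrm{Ham}$, since $\iota_{[v,w]}\omega=d\iota_v\iota_w\omega$. Fix a Lie algebra homomorphism $\mathfrak g\to\mathrm{Ham}$.

Degrees are cohomological, so a Lie $(p+1)$-algebra is an $L_\infty$-algebra in degrees $-p,\dots,0$. In the super case all spaces also carry a parity. Interchanging two symbols of odd parity costs a further sign, which we leave implicit.

**The current algebra $P(\mathfrak g)$.** Set
$$P^0=\{(v,J)\in\mathfrak g\oplus\Omega^p:\ dJ+\iota_v\omega=0\},\qquad P^{-i}=\Omega^{p-i}\quad(i\geq1).$$
The differential is $d$ in negative degrees. On elements $x_i=(v_i,J_i)$ of degree $0$, the brackets are
$$\mu_2(x_1,x_2)=\big([v_1,v_2],\,\omega(v_1,v_2)\big),\qquad \mu_k(x_1,\dots,x_k)=\omega(v_1,\dots,v_k)\quad(k\ge3).\tag{1}$$
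They vanish if an argument has negative degree.

**The symmetry algebra $N(\mathfrak g)$.** Let $T$ be the Čech–de Rham complex of an open cover of $X$. In Čech degree $i$, its differential is $d=\delta+(-1)^id_{\rm dR}$, and $\iota_v$ denotes $(-1)^i$ times contraction. Then $[d,\iota_v]$ is the ordinary Lie derivative $L_v$.

A *prequantization* is a Čech–Deligne cocycle $\bar\theta=(\theta_+,u)$ with curvature $\omega$. Here $\theta_+\in T^{p+1}$ collects the components of positive form degree, $u$ is a $U(1)$-valued Čech $(p+1)$-cocycle, and
$$d\theta_++\kappa=\omega,\qquad \kappa:=(-1)^{p+1}\operatorname{dlog}u .$$
We take $U(1)=\mathbb R/\mathbb Z$, so $\kappa$ is a cochain of real $1$-forms. One has $\iota_v\bar\theta=\iota_v\theta_+$ and $L_v\bar\theta=L_v\theta_++\iota_v\kappa$. A global potential of $\omega$ is a special case.

The dg Lie algebra $N(\mathfrak g)$ has
$$N^0=\{(v,\Delta)\in\mathfrak g\oplus T^p:\ d\Delta=L_v\bar\theta\},\qquad N^{-i}=T^{p-i}\quad(i\ge1).$$
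Its bracket is that of the semidirect product in which $\mathfrak g$ acts by Lie derivatives.

**The coefficients $B$.** This is the abelian $L_\infty$-algebra $\Omega^0\to\dots\to\Omega^p\to d\Omega^p$, with the last term in degree $0$.

**Theorem.**

**(a)** *$P(\mathfrak g)$ is a Lie $(p+1)$-algebra.*

**(b)** *For every prequantization there is an $L_\infty$-quasi-isomorphism $P(\mathfrak g)\to N(\mathfrak g)$ over $\mathfrak g$. In degree $0$ its linear part is $(v,J)\mapsto(v,\iota_v\bar\theta-J)$.*

**(c)** *The maps $c_k=(-1)^k\omega(v_1,\dots,v_k)$ form an $L_\infty$-morphism $\mathfrak g\to B$ with homotopy fibre $P(\mathfrak g)$. Also, $P(\mathfrak g)$ is the homotopy pullback of $P(\mathrm{Ham})\to\mathrm{Ham}$ to $\mathfrak g$.*

**(d)** *There is a central extension of Lie algebras*
$$0\to H^p_{\rm dR}(X)\to H^0P(\mathfrak g)\to\mathfrak g\to0 .$$
*Choose a linear splitting $v\mapsto(v,J_v)$, and identify $v+[a]$ with the class of $(v,J_v-a)$. Then the cocycle of the extension is*
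$$\big[J_{[v,w]}-\omega(v,w)\big]=\big[J_{[v,w]}-\tfrac12(L_vJ_w-L_wJ_v)\big].$$
*Given a prequantization, it also equals $[L_v\Delta_w-L_w\Delta_v-\Delta_{[v,w]}]$, where $\Delta_v=\iota_v\bar\theta-J_v$.*

For $\mathfrak g=\mathrm{Ham}$ this is the main result of [SS]: items 1 and 2 of its introduction, stated there as Remarks 2.8, 2.10, 2.11 and Propositions 3.4, 3.6. Now let $\omega$ be a Green–Schwarz form and $\mathfrak g$ the Hamiltonian superisometries. Then (c) identifies $P(\mathfrak g)$ with the BPS algebra of [SS, Definition 5.1], and (d) is [SS, Proposition 5.2]. This recovers the brane charge extension of [AGIT].

### Earlier proofs

- Part (a) is due to Rogers [R, Theorem 5.2], with the degenerate case in [CFRZ]. It rests on a formula for $d\,\iota_{v_1}\cdots\iota_{v_k}$ for each $k$. Frégier, Laurent-Gengoux and Zambon [FLZ, §2] use that formula to assemble the contractions of an invariant form into a single cocycle; see also [RW].
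- Part (b) is [FRS, Theorem 4.2.2]. The morphism equations are verified arity by arity, in an appendix with more than thirty numbered formulas. I know of no shorter earlier proof for general $p$. For $p=1$ there is a version for bundle gerbes [KV].
- Part (c) is [FRS, Proposition 3.2.3 and Theorem 3.3.1]. Fiorenza and Miti [FMi] recently used it as an input to a conceptual treatment of a different comparison, with higher Courant algebras.
- Part (d) is deduced from these results in [SS]. The last formula is obtained there for a global potential, by a further calculation.

### What is new

The theorem is known, and so is the conjugation formula in §3. That formula is a form of the Mathai–Quillen–Kalkman identity [MQ, Ka], and it underlies the theory of Cartan homotopies [FMan, FMar]. We prove it below.

The new step is to apply the formula to the potential $\theta$, which is not invariant, together with the current variable itself. This shows that, when built on the same complex, the two models are *isomorphic*, by a substitution with an explicit inverse. That one line replaces the appendix of [FRS]. The proof has no induction on arity, no sums over unshuffles and no case distinctions.

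Apart from Cartan's relations and the standard language of §2, we use one outside fact: restriction $\Omega\to T$ is a quasi-isomorphism [BT, Propositions 8.5 and 8.8]. Its proof needs only a partition of unity, so it holds on smooth supermanifolds.

## 2. Notation

We describe $L_\infty$-algebras by their structure equations, as in [Ko, §4].

A *$W$-valued series* on a graded space $V$ is an element of $\operatorname{Hom}(S(V[1]),W)$, that is, a formal power series on $V[1]$. We write scalar coefficients on the left and extend multilinear operations to series by the Koszul rule. Let $x$ be the tautological $V$-valued series. It has degree $1$. For a complex $M$, the shift $M[p]$ has the same operators as $M$, and we regard $M[p]$-valued series as $M$-valued ones.

Graded antisymmetric brackets $\mu_k$ of degree $2-k$ determine a derivation $Q$ of degree $1$, acting on the scalar coefficients, by the *structure equation*
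$$Qx=-\sum_{k\ge1}\frac1{k!}\,\mu_k(x,\dots,x).$$
They form an $L_\infty$-algebra exactly when $Q^2x=0$. An $L_\infty$-morphism $V\to W$ is a degree $1$ series $y=\sum_{k\ge1}\phi_k(x,\dots,x)/k!$ on $V$ that satisfies the structure equation of $W$.

These are the signs of [G]. Multiplying $\mu_k$ and $\phi_k$ by $(-1)^{\lfloor (k-1)/2\rfloor}$ gives the convention of [SS]. It turns (1) and $c_k$ into the formulas printed there.

The *truncation* of $V$ is $\tau V=V^{<0}\oplus\ker(\mu_1|_{V^0})$. It is a subalgebra, because $\mu_1$ is a derivation of $\mu_2$ and the higher brackets have negative degree. Morphisms restrict to truncations, because $\phi_1$ is a chain map and the other $\phi_k$ have negative degree.

Homotopy pullbacks have their usual meaning. They are computed as pullbacks along a *fibration*, a morphism with surjective linear part. In particular, the homotopy fibre of $c:\mathfrak g\to B$ is the pullback along $c$ of a fibration $E\to B$ with $E$ acyclic.

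## 3. The change of variables

A *Cartan complex* is a complex $(M,d)$ with operators $\iota_v$ of degree $-1$, linear in $v\in\mathfrak g$, such that
$$[\iota_v,\iota_w]=0,\qquad[\iota_v,L_w]=\iota_{[v,w]},\qquad\text{where }L_v:=[d,\iota_v].$$
It follows that $v\mapsto L_v$ is a representation commuting with $d$. Both $\Omega$ and $T$ are Cartan complexes.

Let $\xi$ be a $\mathfrak g$-valued coordinate with
$$Q\xi=-\tfrac12[\xi,\xi].\tag{2}$$
The Jacobi identity says that $Q^2\xi=0$. On $M$-valued series put
$$D=Q+d,\qquad \iota=\iota_\xi,\qquad L=L_\xi .$$
In coordinates $\xi=\sum t^av_a$, the Koszul rule gives $\iota=-\sum t^a\iota_{v_a}$ and $L=\sum t^aL_{v_a}$. The operator $\iota$ has degree $0$ and raises the order of a series, so $e^{\pm\iota}$ is defined. Since $Q$ and $d$ anticommute, $D^2=Q^2$.

**Lemma.** $\ e^{-\iota}De^{\iota}=D+L$.

*Proof.* Put $R=\frac12\iota_{[\xi,\xi]}$. Equation (2) and the Cartan relations give
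$$[Q,\iota]=-\iota_{Q\xi}=R,\qquad[d,\iota]=L,\qquad[L,\iota]=-2R,\qquad[R,\iota]=0 .$$
So the commutator series stops after three terms:
$$e^{-\iota}De^\iota=D+[D,\iota]+\tfrac12[[D,\iota],\iota]=D+(L+R)-R.\qquad\square$$

**Proposition 1.** *Let $M$ be a Cartan complex, and let $\omega\in M^{p+2}$ be closed and $\mathfrak g$-invariant.*

*(i) On $\mathfrak g\oplus M[p]$, with coordinates $(\xi,\alpha)$, equation (2) and*
$$D\alpha=\omega-e^\iota\omega\tag{3}$$
*define an $L_\infty$-algebra $\widetilde P(M)$. Its differential is $(v,a)\mapsto(0,da+\iota_v\omega)$, and its other brackets are (1).*

*(ii) Suppose $\omega=d\theta$. Let $\widetilde N(M)$ be the dg Lie algebra $\mathfrak g\ltimes M[p]$ with differential $(v,b)\mapsto(0,db-L_v\theta)$ and coordinates $(\xi,\beta)$. Then*
$$\boxed{\ \theta+\beta=e^{-\iota}(\theta-\alpha)\ }\tag{4}$$
*is an $L_\infty$-isomorphism $\widetilde P(M)\to\widetilde N(M)$ over $\mathfrak g$. Its linear part is $(v,a)\mapsto(v,\iota_v\theta-a)$.*

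*Proof.* (i) By the Lemma,
$$Q^2\alpha=D^2\alpha=-De^\iota\omega=-e^\iota(D+L)\omega=0 .$$
Equation (3) reads $-Q\alpha=d\alpha+\sum_{k\ge1}\iota^k\omega/k!$. By the Koszul rule, $\iota^k\omega$ is the operation $\omega(-,\dots,-)$, of degree $2-k$, evaluated on $\xi,\dots,\xi$. This identifies the brackets.

(ii) The differential of $\widetilde N(M)$ is the derivation $d+\operatorname{ad}\theta$, whose square is $\operatorname{ad}\omega=0$. The structure equations are (2) and $-Q\beta=d\beta+L\theta+L\beta$. The latter says
$$(D+L)(\theta+\beta)=\omega .$$
The substitution (4) satisfies it, by the Lemma and (3):
$$(D+L)\,e^{-\iota}(\theta-\alpha)=e^{-\iota}D(\theta-\alpha)=e^{-\iota}e^{\iota}\omega=\omega .$$
The series $\beta$ has no constant term, and its linear term is $-\iota\theta-\alpha$, as claimed. The inverse substitution is $\theta-\alpha=e^\iota(\theta+\beta)$. $\square$

## 4. Proof of the Theorem

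**(a)** We have $P(\mathfrak g)=\tau\widetilde P(\Omega)$.

**(b)** Adjoin a formal logarithm of $u$. That is, let $M=T\oplus\mathbb R\lambda$, where $\lambda$ has degree $p+1$ and
$$d\lambda=\kappa,\qquad\iota_v\lambda=0 .$$
This is a Cartan complex. Indeed $d\kappa=d(\omega-d\theta_+)=0$, and $[\iota_v,L_w]\lambda=\iota_v\iota_w\kappa=0$ because $\kappa$ has form degree $1$.

The element $\theta=\theta_++\lambda$ satisfies $d\theta=\omega$, $\iota_v\theta=\iota_v\bar\theta$ and $L_v\theta=L_v\bar\theta$. Truncation discards $\lambda$, so $\tau\widetilde N(M)=N(\mathfrak g)$. Restriction of forms, followed by (4), gives
$$P(\mathfrak g)=\tau\widetilde P(\Omega)\longrightarrow\tau\widetilde P(M)\xrightarrow{\ \cong\ }N(\mathfrak g).$$

The source and target of the first arrow both surject onto $\mathfrak g$. On the kernels, the arrow is $\tau(\Omega[p])\to\tau(T[p])$, which is a quasi-isomorphism. By the five lemma, the first arrow is one too.

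In [SS], the field $v$ in the definition of $N^0$ ranges over all vector fields. This gives exactly $N(\mathrm{Ham})$: if $d\Delta=L_v\bar\theta$, then $\iota_v\omega=d(\Delta-\iota_v\bar\theta)$ is exact in $T$, hence in $\Omega$.

**(c)** The series $c(\xi)=e^\iota\omega-\omega$ satisfies $Dc=0$ by the Lemma. It is therefore a morphism from $\mathfrak g$ to the abelian algebra $\Omega[p+1]$. Its components, which have degree $1-k$, are the $c_k$. They take values in $B$ because $\iota_v\omega$ is exact.

Give $\Omega[p]\oplus\Omega[p+1]$ coordinates $(\alpha,\gamma)$ and the linear structure equations
$$D\alpha=-\gamma,\qquad D\gamma=0 .$$
This is the cone of an isomorphism, so it and its truncation $E$ are acyclic. We have $E^0=\{(J,dJ):J\in\Omega^p\}$, so the second projection is a fibration $E\to B$.

Pulling back along $c$ means imposing $\gamma=c(\xi)$. This turns $D\alpha=-\gamma$ into (3), and it turns the condition defining $E^0$ into $dJ=-\iota_v\omega$. Thus a pair of morphisms into $\mathfrak g$ and $E$ that agree in $B$ is the same as a morphism into $P(\mathfrak g)$. So $P(\mathfrak g)$ is the homotopy fibre.

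Finally, $P(\mathfrak g)=\mathfrak g\times_{\mathrm{Ham}}P(\mathrm{Ham})$ by definition, and $P(\mathrm{Ham})\to\mathrm{Ham}$ is a fibration.

**(d)** The space $H^0P(\mathfrak g)$ consists of the pairs $(v,J)\in P^0$ modulo exact forms. It surjects onto $\mathfrak g$ with kernel $H^p_{\rm dR}(X)$. The kernel is central, since (1) depends only on the vector fields.

For $(w,K)\in P^0$, Cartan's formula gives
$$L_vK=\omega(v,w)+d\iota_vK .\tag{5}$$
So on $H^0$, the bracket with $(v,J)$ is the natural action $(w,K)\mapsto([v,w],L_vK)$ of $v$. The Jacobi identity says that this is an action. (This description of the bracket is that of Rogers' Leibniz algebra [R]. It shows that the central extension by itself needs no homotopy theory.)

The first expression for the cocycle is read off from (1). The second follows by antisymmetrizing (5). For the third, (b) induces a Lie algebra isomorphism on $H^0$ that sends $(v,J_v-a)$ to $(v,\Delta_v+a)$. In $N(\mathfrak g)$, the bracket of $(v,\Delta_v)$ and $(w,\Delta_w)$ is $([v,w],L_v\Delta_w-L_w\Delta_v)$, which gives the formula. $\square$

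## 5. Complement: M2- and M5-brane charges

Sati and Schreiber also outline an extension to the M5-brane using higher stacks. With a Serre spectral sequence they find, rationally, that the charge group is the middle cohomology of
$$H^1(X)\xrightarrow{(0,\,[G_4]\cup)}H^2(X)\oplus H^5(X)\xrightarrow{([G_4]\cup,\,0)}H^6(X).\tag{6}$$
The Lemma gives a direct construction of an extension by this group, with real coefficients. We do not claim a comparison with the stack-theoretic construction.

Let $G_4$ and $G_7$ be $\mathfrak g$-invariant forms of even parity, with $dG_4=0$ and $dG_7=-\frac12G_4^2$. In place of the Hamiltonian condition, assume that every $v\in\mathfrak g$ admits forms $J_2,J_5$ with
$$dJ_2+\iota_vG_4=0,\qquad dJ_5+\iota_vG_7+J_2G_4=0 .\tag{7}$$
Up to the sign of the $J$'s, these are the equations for Killing spinor bilinears in [GP], used for brane charges in [HPS].

**Proposition 2.** *The solutions $(v,J_2,J_5)$ of (7) form the degree $0$ part of a Lie $6$-algebra. Its $H^0$ is a central extension of $\mathfrak g$ by a space isomorphic to the middle cohomology of (6).*

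*Proof.* Put $\hat G_i=e^\iota G_i$. Since $e^\iota$ is multiplicative, the Lemma gives $D\hat G_4=0$ and $D\hat G_7=-\frac12\hat G_4^2$. On $\mathfrak g\oplus\Omega[2]\oplus\Omega[5]$, with coordinates $(\xi,\alpha,\beta)$, impose (2) and
$$D\alpha=G_4-\hat G_4,\qquad D\beta=G_7-\hat G_7+\tfrac12\alpha\,(G_4+\hat G_4).$$
Then $D^2\alpha=0$, and
$$D^2\beta=-\tfrac12G_4^2+\tfrac12\hat G_4^2+\tfrac12(G_4-\hat G_4)(G_4+\hat G_4)=0 .$$
So this is an $L_\infty$-algebra, and we take its truncation.

The linear terms show that the degree $0$ cocycles are the solutions of (7), and that the boundaries are the triples $(0,\,da_1,\,da_4-a_1G_4)$. Hence the kernel $Z$ of $H^0\to\mathfrak g$ fits into an exact sequence
$$0\to H^5(X)/[G_4]H^1(X)\to Z\to\ker\big([G_4]\cup:H^2(X)\to H^6(X)\big)\to0 .$$
A linear splitting identifies $Z$ with the middle cohomology of (6).

The only quadratic term involving $\alpha$ or $\beta$ is $\frac12\alpha\,\iota G_4$. So the bracket of $(v,J_2,J_5)$ with a cocycle $(0,z_2,z_5)$ is $(0,0,\pm\frac12z_2\,\iota_vG_4)$. This is a boundary, because $z_2\,\iota_vG_4=-d(z_2J_2)$. Hence $Z$ is central. $\square$
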